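# Degeneration of wild group actions on curves

Claude

*Autonomous unpublished manuscript*

Math. Subj. Class.: 14H10, 14H30, 14H37

**Abstract.** A Galois cover of curves that is wildly ramified at a point can be made to degenerate while the base, the branch locus and the other local extensions stay fixed. The only possible exceptions are covers of the line with at most one further branch point, which is tame. No hypothesis on the group or on the ramification filtration is needed. This extends the existence part of a theorem of Cornelissen and Kato. We determine the degenerate fibre when the wild inertia lies in a normal $p$-subgroup, and for arbitrary groups when that fibre is ordinary. Two examples show that the description of the fibre given by Cornelissen and Kato fails without some such hypothesis.

## Introduction

Let $k$ be an algebraically closed field of characteristic $p>0$. Let $\pi:X\to Y$ be a Galois cover of smooth connected projective curves over $k$, with group $G$, branch locus $B$ and $g(X)\ge2$. Fix $y\in B$ and a point $x$ above it. Its stabilizer has the form $I=P\rtimes\mu_n$, with $P$ a $p$-group and $p\nmid n$. The cover is *restrained*, or weakly ramified, at $x$ if the second ramification group is trivial. Then $P$ is a vector space, of dimension $d$ say, over $\mathbf F_q=\mathbf F_p(\mu_n)$. By Nakajima [Na], actions on ordinary curves are restrained everywhere.

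Unlike a tame cover, a wild cover can move while $(Y,B)$ stays fixed. A *deformation of $\pi$ at $y$* is a smooth family of $G$-covers $\mathcal X\to Y\times S$ over a smooth connected curve $S$ such that

- one fibre is $\pi$;
- every geometric fibre has branch locus $B$, and has the same local extensions as $\pi$ at $B-\{y\}$.

Let $0$ be a point of the smooth completion of $S$. Mark the points above $B$ and, after base change, take the stable pointed model at $0$. Its closed fibre $\mathcal X_0$ is the *limit*, and $\mathcal Y_0$ denotes the closed fibre of its quotient by $G$. We speak of a *degeneration* if $\mathcal X_0$ is singular. A component of $\mathcal X_0$ is *horizontal* if it dominates $Y\times\{0\}$, and *vertical* otherwise. Its *inertia group* is its pointwise stabilizer.

The main theorem of Cornelissen and Kato [CK, Satz A] concerns everywhere restrained covers with $d\ge2$ (in their notation, $s_x\ne t_x$). It asserts that there is a degeneration in which $\mathcal Y_0$ is $Y$ with one rational curve attached, the vertical components are rational, and the horizontal ones are restrained and have trivial inertia. Pries [Pr1] had shown that proper families of one-point covers of the line with inertia $\mathbf Z/p\rtimes\mu_n$ are isotrivial. She later studied the local deformations for arbitrary inertia [Pr2].

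For the existence of a degeneration, both hypotheses of [CK] can be removed. Call $\pi$ *exceptional* if $Y=\mathbf P^1$ and $B-\{y\}$ is empty or consists of one tame point.

**Theorem A.** *(i) The cover $\pi$ has a degeneration at $y$ if and only if it has a non-isotrivial deformation at $y$. If $P=1$, it has neither.*

*(ii) If $P\ne1$ and $\pi$ is not exceptional, then $\pi$ has a degeneration at $y$ whose stable limit is singular even without the marked points.*

*(iii) If $\pi$ is exceptional and restrained at $x$, it has a degeneration at $y$ if and only if $d\ge2$.*

In particular, the covers of type $(2,2,\cdot)$ and those with two wild branch points, which [CK] counts as immobile when $d=1$, do degenerate.

The next two theorems describe limits. Let $O_p(G)$ and $O_{p'}(G)$ be the largest normal $p$-subgroup and $p'$-subgroup of $G$, and let $O_{p',p}(G)$ be the preimage of $O_p(G/O_{p'}(G))$.

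**Theorem B.** *Suppose either that $W=P\neq1$ and $\pi$ is not exceptional, or that $\pi$ is restrained at $x$, $d\ge2$ and $W\subset P$ is an $\mathbf F_q$-line.*

*(i) If $W\subset O_{p',p}(G)$, there is a degeneration at $y$ in which $\mathcal Y_0$ is $Y$ with one rational curve attached at $y$. The horizontal components have trivial inertia, and the vertical ones have inertia of order $[P:W]$.*

*(ii) If $W\subset O_p(G)$, one can also arrange the following. The horizontal components have the local extensions of $\pi$ at $B-\{y\}$. At $y$ their local extension is the fixed field of $W$ in that of $\pi$. There are $[G:I]$ vertical components, each carrying $|W|$ nodes. They are copies of the Katz–Gabber curve (1.2) if $W=P$, and rational if $W$ is a line.*

A restrained local extension is given by a polynomial $L(u)=u+l_1u^q+\dots+l_du^{q^d}$, see 1.3. For an ordinary limit, the Newton polygon of $L$ governs the degeneration, whatever the group.

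**Theorem C.** *Assume $2g(Y)-2+|B|>0$, adding unramified points to $B$ if necessary. Consider any degeneration at $y$ in which all components of $\mathcal X_0$ have ordinary normalization. Let $L$ be the polynomial of the generic fibre at $y$, and let $\nu$ be the valuation at $0$.*

*(i) The horizontal components have trivial inertia if and only if $L$ is $\nu$-integral.*

*(ii) In that case $\mathcal Y_0$ is $Y$ with a chain of rational curves attached at $y$, one for each negative value of $\nu$ on the roots of $L$. The horizontal components are restrained. All vertical components are rational, except possibly those over the first curve of the chain when $L$ reduces to $u$.*

So the qualitative conclusion of [CK] holds whenever $P\cap O_p(G)\ne1$, and whenever their family has an ordinary limit (5.7). One would like to have it unconditionally. This is impossible.

**Theorem D.** *For every $p$ and every $d\ge2$ there are everywhere restrained Galois covers $X''\to X'\to\mathbf P^1$, branched over $\{0,1,\infty\}$ and with inertia $(\mathbf Z/p)^d$ over $y=\infty$, with the following properties.*

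*(i) Every degeneration of $X'\to\mathbf P^1$ at $y$ with trivial horizontal inertia has a non-rational vertical component or a non-restrained horizontal component.*

*(ii) Every degeneration of $X''\to\mathbf P^1$ at $y$ has non-trivial horizontal inertia.*

Thus parts (iii) and (iv) of [CK, Satz A] are false as stated; 2.4 locates the gap. The group of $X'$ equals its $O_{p',p}$, and the group of $X''$ is an extension of it by a $p$-group. So neither hypothesis in Theorem B can be relaxed by one more step of the $p$-series.

We do not describe the limit for an arbitrary group when it is not ordinary. Nor do we have a numerical form of Theorem A(i) for exceptional covers that are not restrained. Bounds for automorphism groups, the application intended in [CK], have meanwhile been obtained by other methods [KT] and are not pursued here.

Section 1 contains the local theory, including an invariant that obstructs good reduction. Section 2 constructs the families. Theorems A to D are proved in Sections 3 to 6.

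## 1. Wild ramification

**1.1 Models.** We write $R=k[[\varpi]]$, $K$ for its fraction field and $\nu$ for the valuation. We enlarge $K$ whenever convenient. A finite group of automorphisms of a stable pointed curve over $R$ acts faithfully on the closed fibre [DM]. The quotient is semistable, and smooth points map to smooth points [Ra, Appendice]. Inertia groups of components are $p$-groups, because the closed fibre is reduced.

The points specializing to a given smooth point form a *residue disc* $\Delta$, with ring $R[[a]]$. Let a finite group $H$ act on it, faithfully modulo $\varpi$. Then $\Delta/H$ is a disc with coordinate $\prod_{\sigma}\sigma a$. Moreover $H=H_1\rtimes\mu_m$ with $H_1$ a $p$-group, and $\Delta/H_1\to\Delta/H$ is the $m$-th power map in suitable coordinates. By Weierstrass preparation, the number of fixed points of $\sigma\ne1$ in $\Delta$, counted with multiplicity, is the order of $\sigma a-a$ in $k[[a]]$.

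**1.2 The Katz–Gabber curve.** For each $b\in B$ fix a rational function $z_b$ on $Y$ that is a parameter at $b$. Put $z=z_y$ and $v=z^{-1/n}$. By [Ha] and [Ka, 1.4], there is an $I$-cover $C\to\mathbf P^1_z$ with the same local extension at $z=0$ as $\pi$ at $y$, such that $C/P=\mathbf P^1_v$ and $C\to\mathbf P^1_v$ is étale over $\mathbf A^1_v$.

**1.3 Restrained extensions.** This paragraph applies over any algebraically closed field containing $k$; compare [CK, §§1–3]. In the restrained case every non-trivial character of $P$ has ramification break one. By Artin–Schreier theory the characters are therefore given by the functions $\lambda v$, where $\lambda$ runs through a finite additive group $\Lambda$ of constants. This group is $\mu_n$-stable, so it has an $\mathbf F_q$-basis $\lambda_1,\dots,\lambda_d$. Then $C$ is
$$C_\Lambda:\qquad w_i^q-w_i=\lambda_iv\quad(1\le i\le d),$$
with $\mu_n$ acting by scalars. A change of $z$ multiplies $\Lambda$ by a constant.

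The affine part of $C_\Lambda$ is a smooth connected one-dimensional subgroup of $\mathbf G_a^{d+1}$, stable under $\mathbf F_q$. So it has a coordinate $u$ with
$$v=L(u)=u+l_1u^q+\dots+l_du^{q^d}.$$
An element $\sigma\in P$ acts by $u\mapsto u+\omega_\sigma$, and the $\omega_\sigma$ are the roots of $L$.

A restrained Galois cover of $\mathbf P^1$ that is étale outside one point is rational and totally ramified there. Indeed, if $r$ points lie above that point, Riemann–Hurwitz gives $2g-2=-r(n|P|-|P|+2)$.

**1.4 The invariant $\tau$.** Consider a separable extension $K((a))/K((z))$, and write
$$z=ca^e+\cdots,\qquad \frac az\frac{dz}{da}=\kappa a^s+\cdots\qquad(c\kappa\ne0).$$
The different exponent is $s+e-1$, so $s>0$ exactly when the extension is wild. Put
$$\tau=c^s/\kappa^e.$$
For a tower $K((a))\supset K((z_1))\supset K((z))$, use the index $1$ for the upper step and $2$ for the lower step. The chain rule gives $c=c_2c_1^{e_2}$, $\kappa=\kappa_1\kappa_2c_1^{s_2}$ and $s=s_1+e_1s_2$. Hence
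$$\tau=c_2^{s_1}\,\tau_1^{e_2}\,\tau_2^{e_1}.\tag{1}$$
In particular $\tau=\tau(z)$ does not depend on $a$, and $\tau(\rho z+\cdots)=\rho^s\tau(z)$.

**1.5 Lemma.** *Let a $p$-group $H$ act on $R[[a]]$, faithfully modulo $\varpi$. Let $\xi$ be the point $a=0$, and let $z$ be a coordinate of the quotient disc vanishing at the image of $\xi$. Then $\nu(\tau(z))\le0$ at $\xi$.*

*Proof.* We use induction on $|H|$. Choose a central subgroup $A$ of order $p$, and apply (1) with $z_1=\prod_{\sigma\in A}\sigma a$. By induction $\nu(\tau_2)\le0$. If $A$ does not fix $\xi$, then $\tau=\tau_2$.

Suppose that $A$ fixes $\xi$. Then $e_1=p$ and $c_1$ is a unit. Put $\Sigma=\sum\nu(a(\xi'))$, summed over $\xi'\in H\xi-\{\xi\}$. The series $z$ is non-zero modulo $\varpi$ and has divisor $e\cdot H\xi$. So $\nu(c_2)=\nu(c)=e\Sigma$.

The series $dz_1/da$ vanishes to order $s_1+p-1$ at every point of $H\xi$, because $A$ is normal. Its leading coefficient at $\xi$ is $c_1\kappa_1$, so $\nu(\kappa_1)\ge s_1\Sigma$. Therefore
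$$\nu(c_2^{s_1}\tau_1^{e_2})=s_1e\Sigma-e\,\nu(\kappa_1)\le0.\qquad\square$$

## 2. Construction of families of wild covers

In this section $X$ may have any genus, and $B$ may contain unramified points. We assume $P\ne1$. Let $W$ be either $P$ or, in the restrained case, an $\mathbf F_q$-line in $P$.

**2.1 The local family.** We construct a family of $I$-covers of $\mathbf P^1_z$ with parameter $t$. Its fibre at $t=1$ is $C$, and its quotient by $W$ is the constant curve $C/W=\mathbf P^1_u$. In both cases it is the pull-back of a $W$-cover $C_W\to\mathbf P^1$, étale outside $\infty$, along a function $\epsilon(t)u$. Here $\epsilon$ is a separable polynomial with $\epsilon(0)=0$ and $\epsilon(1)\neq0$.

If $W=P$, take $u=v$, $C_W=C$ and $\epsilon=t$. The group $I$ acts on the pull-back because $v\mapsto tv$ commutes with $\mu_n$. The fibre at $t\neq0$ is $C$, with the parameter $z$ multiplied by $t^n$.

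If $W$ is a line, we obtain the family of [CK, 3.8–3.10] in different coordinates. Choose the basis in 1.3 so that $W$ consists of the translations of $w_1$. Replace the first equation by
$$w_1^q-w_1=t^{q^{d-1}}\lambda_1v.$$
The other equations define $C/W$, on which $v=L_1(u)=\sum_{j<d}l_ju^{q^j}$. Put
$$\epsilon_j=t^{q^{d-1-j}}(\lambda_1l_j)^{1/q^j},\qquad \epsilon=\sum_j\epsilon_j,\qquad w=w_1-\sum_j\sum_{i<j}(\epsilon_ju)^{q^i}.$$
Then $w^q-w=\epsilon u$, as required, and $C_W$ is rational. The translations of $w_2,\dots,w_d$ change $w$ by elements of $tk[t]$.

Now blow up $\mathbf A^1_t\times\mathbf P^1_u$ at the points $\epsilon=1/u=0$, so that $\epsilon u$ becomes a morphism to $\mathbf P^1$. Let $\mathcal C$ be the pull-back of $C_W$.

**2.2 Proposition.** *The surface $\mathcal C$ is smooth and carries an action of $I$. It is smooth over $T=\{\epsilon\ne0\}$. Its fibre at $t=0$ is reduced and consists of $C_W$ and $|W|$ disjoint copies of $C/W$, each meeting $C_W$ transversally at $u=\infty$. The copies of $C/W$ have trivial inertia, and $C_W$ has inertia of order $[P:W]$.*

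*Proof.* The morphism $\epsilon u$ is smooth above $\infty$, and $C_W$ is étale elsewhere. So $\mathcal C$ is smooth. The group $I/W$ acts on the blow-up, so the action of $I$ extends by normality.

The function $\epsilon u$ is a coordinate on the exceptional curve, and it vanishes on the strict transform of $t=0$. This gives the fibre. The group $W\rtimes\mu_n$ acts faithfully on $C_W$, whereas in the second case the translations of $w_2,\dots,w_d$ act trivially. Finally, $W$ permutes the copies of $C/W$ simply transitively, and $I/W$ acts faithfully on $C/W$. $\square$

**2.3 Proposition** (Globalization near $t=1$). *There are an étale map $t:S\to T$ and a deformation of $\pi$ at $y$ over $S$ whose geometric fibres have at $y$ the local extensions of the corresponding fibres of $\mathcal C$.*

*Proof.* We follow the method of [BM] and [CK, 4.5]. Put $A_m=k[t]/(t-1)^m$. The étale $G$-torsors over $A_m((z))$ defined by $X$ and by $\operatorname{Ind}_I^G\mathcal C$ are identified at $t=1$, and this identification lifts uniquely. Use it to glue the constant cover of $Y-\{y\}$ to $\operatorname{Ind}_I^G\mathcal C$ over $A_m[[z]]$. Grothendieck's existence theorem then gives a smooth family of $G$-covers of $Y$ over $k[[t-1]]$, étale outside $B$.

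Fix $M$. The family comes with isomorphisms modulo $z_b^M$ to $\operatorname{Ind}_I^G\mathcal C$ for $b=y$, and to $X$ for $b\ne y$. These are data of finite presentation. By Artin approximation [Ar], such data exist over an étale neighbourhood of $t=1$, with the same fibre $\pi$. If $M$ is large compared with the differents, Krasner's lemma shows that every geometric fibre has the prescribed local extensions. $\square$

**2.4 Remark.** At a boundary point of $S$, this identifies the global and the local cover over $K((z))$. It does not identify them over $R[[z]]$, because the isomorphism need not converge on the whole residue disc. The stronger identification is what [CK, 4.6] uses. The next proposition supplies it when $W\subset O_p(G)$. It adapts Harbater's local-to-global theorem for $p$-groups [Ha]; see [Zh] for cyclic-by-$p$ groups.

**2.5 Proposition** (Globalization over the whole line). *Assume $W\subset N=O_p(G)$, and put $U=Y-B$. Let $\Phi_b$ be the $G$-torsor over $k[t]((z_b))$ defined by $\operatorname{Ind}_I^G\mathcal C$ for $b=y$, and by $X$ otherwise. Then there are a connected finite étale cover $S=\operatorname{Spec}A$ of $\mathbf A^1_t$ and a $G$-torsor on $U\times S$ such that the torsor is isomorphic to $\Phi_b$ over each $A((z_b))$, and one of its fibres above $t=1$ is $X|_U$.*

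*Proof.* Modulo $N$, every $\Phi_b$ is constant. So the constant torsor $X/N$ solves the problem for $G/N$. We lift along the lower $p$-central series $N=N_0\supset N_1\supset\cdots$. Assume given a solution for $G/N_i$ over $A$, including the local isomorphisms, which restricts to the data of $X$ at a point above $t=1$.

The action of $G$ on $N_i/N_{i+1}$ factors through $G/N$. Twisting by the solution therefore gives an $\mathbf F_p$-local system $\mathcal M$ that comes from $U$. With $\mathcal E=\mathcal M\otimes\mathcal O_U$ we have the Artin–Schreier sequence
$$0\to\mathcal M\to\mathcal E\xrightarrow{F-1}\mathcal E\to0.$$
On affine schemes it gives $H^2(\mathcal M)=0$ and $H^1(\mathcal M)=\operatorname{coker}(F-1)$. So our torsor lifts to $G/N_{i+1}$ over $U_A$. The lifts $\Phi_b/N_{i+1}$ differ from this lift by $\mathcal M$-torsors, given by elements $f_b\in\mathcal E(A((z_b)))$.

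For an $A$-algebra $A'$ put
$$Q(A')=\Big(\bigoplus_{b\in B}\mathcal E(A'((z_b)))\Big)\Big/\mathcal E(U_{A'}).$$
A lift of the solution over $A'$ consists of a global twist $f$ and local isomorphisms $h_b$ with $(F-1)h_b=f_b-f$. Isomorphism classes of such lifts thus correspond to the solutions $h\in Q(A')$ of $(F-1)h=(f_b)$.

Extend $\mathcal E$ to a bundle $\bar{\mathcal E}$ on $Y$ that is so negative along $B$ that $H^0(Y,\bar{\mathcal E})=0$ and $F\bar{\mathcal E}_b\subset z_b\bar{\mathcal E}_b$ for all $b$. In the exact sequence
$$0\to\bigoplus_b\bar{\mathcal E}(A'[[z_b]])\to Q(A')\to H^1(Y,\bar{\mathcal E})\otimes_kA'\to0,$$
$F-1$ is bijective on the first term. On the vector group $H^1(Y,\bar{\mathcal E})$ it is an étale endomorphism defined over $k$, hence finite and surjective.

The lifts are therefore represented by a finite étale cover of $\operatorname{Spec}A$. The cover $X$ defines a point of it, and we take the connected component of that point. $\square$

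## 3. Proof of Theorem A

**3.1 Lemma.** *Let $k'\supset k$ be algebraically closed. Let $X_1\to Y_{k'}$ be a Galois cover whose local extension at every point embeds in that of $\pi$. Then $X_1$ is defined over $k$.*

*Proof.* The normalization of $X_1\times_{Y_{k'}}X_{k'}$ is étale over $X_{k'}$, so it descends to $k$ [SGA1, X]. Hence so do its Galois closure over $Y_{k'}$ and all intermediate covers. $\square$

**3.2 Proof of (i).** Suppose that the geometric generic fibre is defined over $k$. As $g\ge2$, so are its automorphisms and their fixed points, and all limits are smooth. By 3.1, this happens whenever the generic fibre is tame at $y$, since stabilizers can only grow under specialization. In particular it happens if $P=1$.

It remains to treat a deformation whose limits are all smooth and whose generic fibre is wild at $y$. After base change it extends to a smooth family over a complete curve, with disjoint marked sections. An element $\sigma$ of order $p$ fixes one of these sections $\xi$, with some multiplicity $i+1\ge2$.

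The fixed divisor of $\sigma$ contains no fibre and is supported on the marked sections. So the leading coefficient of $\sigma a-a$, for a parameter $a$ along $\xi$, trivializes the $i$-th power of the conormal bundle of $\xi$. Hence $\xi^2=0$. But in a non-isotrivial semistable family of genus at least two, every section has negative self-intersection [Sz]. So the family is isotrivial. $\square$

**3.3 Lemma.** *Let $X_K\to Y_K$ be a $G$-cover with branch locus $B$ and genus at least two. Suppose that $X_K$ has a smooth model, with quotient $\mathcal Y'$, and let $\Delta$ be a residue disc of $\mathcal Y'$.*

*(i) The disc $\Delta$ contains at most one tame branch point.*

*(ii) Let $b$ be a wild branch point whose residue disc $\Delta_b$ in the constant model $Y_R$ lies in $\Delta$. Then $\nu(\tau(z_b))\le0$, with strict inequality if $\Delta_b\ne\Delta$.*

*Proof.* Let $\tilde\Delta$ be a residue disc above $\Delta$, with stabilizer $H_1\rtimes\mu_m$. Put $\Delta'=\tilde\Delta/H_1$. A tame branch point in $\Delta$ is a branch point of the $m$-th power map $\Delta'\to\Delta$. This proves (i).

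For (ii), take $\xi\in\tilde\Delta$ above $b$. The only possible branch point of $\Delta'\to\Delta$ in $\Delta_b$ is $b$. So the component of the preimage of $\Delta_b$ containing the image of $\xi$ is a disc $\Delta''\subset\Delta'$. It has a coordinate $z''$ with $z_b=(z'')^{m'}$, where $m'\in\{1,m\}$. By (1), $\nu(\tau(z_b))=m'\nu(\tau(z''))$.

Let $z'$ be a coordinate of $\Delta'$ centred at the image of $\xi$. Then $z'=\rho z''+\cdots$ with $\nu(\rho)\ge0$, and $\nu(\rho)>0$ if $\Delta_b\neq\Delta$. Now
$$\nu(\tau(z''))=\nu(\tau(z'))-s\,\nu(\rho)$$
with $s>0$, and 1.5 applies to $H_1$. $\square$

**3.4 Proof of (ii).** Take the deformation 2.3 with $W=P$. The completion of $S$ has a point $0$ with $t(0)=0$. For the generic fibre, $\tau(z_b)\in k^\times$ if $b\ne y$. By 2.1, $\tau(z_y)\in t^{ns}k^\times$ with $s>0$. Thus
$$\nu(\tau(z_y))>0,\qquad \nu(\tau(z_b))=0\quad(b\ne y).$$

Suppose that the generic fibre had a smooth model at $0$, with quotient $\mathcal Y'$. By 3.3(ii) for $b=y$, the smooth model $\mathcal Y'$ is not $Y_R$. This forces $Y=\mathbf P^1$. It also means that some residue disc $\Delta$ of $\mathcal Y'$ strictly contains all residue discs of $Y_R$ but one.

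By 3.3(ii), none of these discs contains a wild branch point. So $y$ lies in the remaining disc, and $B-\{y\}$ consists of tame points of $\Delta$. By 3.3(i) there is at most one. Hence $\pi$ is exceptional, contrary to assumption. $\square$

**3.5 Proof of (iii).** Let $d\ge2$, and take the deformation 2.3 with $W$ a line. The spaces
$$\langle t^{q^{d-1}}\lambda_1,\lambda_2,\dots,\lambda_d\rangle$$
run through infinitely many homothety classes. A fixed curve of genus at least two gives only finitely many such classes, since it has finitely many automorphisms. So the deformation is not isotrivial, and (i) applies.

Let $d=1$, and consider any deformation. Apply 1.1 to the residue disc of $x$ at the fibre $\pi$. Its quotient by $I$ has $y$ as its only branch point, so $P$ is transitive on the points of the disc above $y$. Each $\sigma\in P-\{1\}$ fixes one of them, with multiplicity two. As $P$ is abelian, there is only one such point.

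The generic fibre is therefore restrained at $y$ with group $I$, and its local extension is $w^q-w=\lambda v$. A rescaling of $\mathbf P^1$ preserving $B$ makes $\lambda$ equal to the constant belonging to $\pi$. By 3.1 the deformation is isotrivial. The case $d=0$ is contained in (i). $\square$

## 4. Proof of Theorem B

**4.1 The case $W\subset O_p(G)$.** Take the torsor of 2.5. The morphism $\mathcal C/I\to\mathbf P^1_z\times\mathbf A^1_t$ is an isomorphism outside $z=\epsilon=0$. Near $y\times S$, pull this modification back along the étale map $(z,t)$. This gives a modification $\mathcal Y$ of $Y\times S$. Let $\mathcal X$ be its normalization in the torsor.

Normalization commutes with completion for excellent schemes. So $\mathcal X$ is isomorphic to $\operatorname{Ind}_I^G\mathcal C$ over $A[[z]]$, and to the constant cover over $A[[z_b]]$ for $b\ne y$. It is étale over $U\times S$.

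Where $\epsilon\ne0$, it is therefore a deformation of $\pi$ at $y$. At a point $0$ above $t=0$ it is a pointed semistable curve, and 2.2 gives all the stated properties of its closed fibre. We check in 4.3 that this model is the stable one.

**4.2 The case $W\subset O_{p',p}(G)$.** Put $H=O_{p'}(G)$ and apply 4.1 to $\bar X=X/H$, keeping the set $B$. The wild inertia groups are unchanged. In the restrained case even $I\cap H=1$, because $\mu_n$ acts faithfully on $P$. Call the resulting family $\bar{\mathcal X}$.

We use two standard facts about Galois covers of degree prime to $p$ that are branched only at marked points ([SGA1, XIII], [ACV]).

- In a smooth pointed family, such a cover of one fibre extends after a finite étale base change. Isomorphisms between such covers form finite étale schemes over the base.
- Such a cover of the generic fibre of a pointed semistable $R$-curve extends, after enlarging $K$, to a finite morphism of pointed semistable curves that is étale outside the nodes and marked points.

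By the first fact, $X\to\bar X$ extends over a finite étale cover of the locus $\epsilon\ne0$, and so do the lifts to $X$ of the elements of $G/H$. This gives a family of $G$-covers. Its local extensions at $b\ne y$ are tame extensions, of fixed degree, of constant ones. So they are constant.

By the second fact, the family has a semistable model at $0$ whose closed fibre is generically étale over $\bar{\mathcal X}_0$. Hence $\mathcal Y_0$ and the orders of the inertia groups are the same as for $\bar{\mathcal X}$.

**4.3 Stability.** A vertical component has at least two nodes and one marked point. On a horizontal component $Z$, the nodes and marked points are exactly the points above $B$. If there are $r$ of them, then
$$2g(Z)-2+r\ \ge\ \deg(Z/Y)\,\big(2g(Y)-2+|B|\big),$$
with strict inequality if $Z\to Y$ is wild somewhere. This settles all cases except $Y=\mathbf P^1$ with $|B|\le2$.

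In that case, if $\pi$ is not exceptional, there is a second wild branch point, and $Z$ is wild there. If $\pi$ is exceptional, then $W\ne P$, so $Z$ is wild at $y$; and $|B|=2$ by 1.3. In both cases the left side is positive. $\square$

## 5. Ordinary limits

**5.1 Notation.** Assume the hypotheses of Theorem C. Then $\mathcal Y_0$ is $Y$ with trees of rational curves attached, and each tree contains at most one marked point.

No element of $G$ exchanges the branches of a node. Such an element would have a fixed point in the corresponding annulus, whereas all ramification points are marked. Hence nodes map to nodes, and all components are smooth.

For a component $Z$, let $G_Z$ be its stabilizer and $Q_Z$ its inertia group. Call $Z$ *separable* if $Q_Z=1$, and *inseparable* otherwise. The generic fibre is ordinary because the limit is. By [Na], the action of $G$ on the generic fibre and the action of $G_Z/Q_Z$ on $Z$ are restrained.

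Nodes and marked points are called *special*. If $Z$ is separable, $G_Z$ acts freely outside its special points, by 1.1. In the dual graph, a node $aa'=\gamma$ is an edge of length $\nu(\gamma)$, and a marked point is an infinite edge. An edge is *wild* if $p$ divides the order of its stabilizer.

**5.2 The function $m_\sigma$.** The following is a form of the differential data attached to automorphisms of order $p$; see [GM], and [Ma] for equal characteristic.

Let $\sigma\in G$ have order $p$. If $\sigma\notin Q_Z$, put $m_\sigma(Z)=0$. If $\sigma\in Q_Z$, the elements $\sigma f-f$ generate an ideal $(\theta)$ of the local ring at the generic point of $Z$, with $\theta\in R$. Put $m_\sigma(Z)=\nu(\theta)$. The operator $(\sigma-1)/\theta$ induces a non-zero rational vector field $\partial$ on $Z$. It satisfies $\partial^p=0$, because $(\sigma-1)^p=0$.

An edge fixed by $\sigma$ corresponds to an annulus or a punctured disc, with coordinate $a$. On it $\sigma a/a-1$ has no zeros. So its valuation is a linear function on the edge, which extends $m_\sigma$. Let $j$ be the slope of this function in the direction leaving $Z$.

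- If $\sigma\in Q_Z$, then $\partial$ has order $j+1$ at the corresponding special point. At non-special points it has order $0$.
- If $\sigma\notin Q_Z$, then $j=1$, since the action on $Z$ is restrained.
- On an infinite edge $j=1$, since the generic fibre is restrained.

**5.3 Lemma.** *Let $\Omega$ be a connected component of the union of the $Z$ with $\sigma\in Q_Z$. Then $\Omega$ is a tree of rational curves with exactly one marked point. On all edges meeting $\Omega$, the function $m_\sigma$ has slope $1$ towards that point.*

*Proof.* Suppose that $\Omega$ has no marked point, and choose $Z\subset\Omega$ with $m_\sigma(Z)$ maximal. Then $\partial$ has order at most $1$ everywhere on $Z$. A nilpotent vector field has no simple zero, so the dual differential is regular.

Nilpotence also gives a function $f$ with $\partial f\ne0=\partial^2f$. As $\partial f$ is a $p$-th power, we may rescale $f$ so that $\partial f=1$. The dual differential is then $df$. But an ordinary curve has no non-zero regular exact differential. So $\Omega$ has a marked point.

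Now add the degrees $2-2g(Z)$ of the vector fields over $Z\subset\Omega$. An interior node contributes $2$, a boundary node $0$, and a marked point $2$. Thus $1-p_a(\Omega)$ equals the number of marked points. So $p_a(\Omega)=0$ and there is exactly one marked point. The slopes follow by induction from the leaves. $\square$

**5.4 Lemma.** *For inseparable $Z$, the path from $Z$ to the marked point given by 5.3 does not depend on the element $\sigma\in Q_Z$ of order $p$. It is fixed by $G_Z$, and it maps injectively to the dual graph of $\mathcal Y_0$.*

We call it the *exit path* of $Z$, and its first special point the *exit* of $Z$.

*Proof.* Let $\sigma'\in Q_Z$ have order $p$ and commute with $\sigma$. It preserves the tree $\Omega$ of $\sigma$, so it fixes the path. On each further component of the path it fixes two points. As these components are rational, it acts trivially on them. So $\sigma$ and $\sigma'$ give the same path. Comparison with a central element of $Q_Z$ proves independence.

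Consequently $G_Z$ fixes the path, and the exit is the only point of $Z$ above its image. The same holds for every component on the path. So the image of the path never backtracks. $\square$

**5.5 Lemma.** *Each tree attached to $Y$ in $\mathcal Y_0$ is a chain with a marked point on its last curve.*

*Proof.* Otherwise some end curve has no marked point. Let $Z$ lie above it. Then $Z$ is rational with a single special point. This follows from 5.3 and 5.4 if $Z$ is inseparable, and from 1.3 if it is separable. It contradicts stability. $\square$

**5.6 Proof of Theorem C.** Consider a path $Z_0,Z_1,\dots,Z_h,\xi$, with $h\ge0$, that lifts the chain from $Y$ to a point $b\in B$. Here $Z_0$ is horizontal and $\xi$ is marked. If the horizontal components are inseparable, take the exit path of one of them. Otherwise take any such path, for any $b$.

*Step 1. The exit of every inseparable $Z_i$ points forward, and the forward end of every finite wild edge of the path is inseparable.*

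This is clear for an exit path. In the other case, exit paths avoid the horizontal components, so by 5.4 they run forward along the chains. By 5.2 and 5.3, a finite wild edge has an inseparable end of which it is not the exit. That end must be the forward one.

If $h\ge1$, the forward edge of $Z_1$ is wild. For otherwise $Z_1$ would be separable with both edges tame, and so would be a rational curve with two special points. It follows that $Z_2,\dots,Z_h$ are inseparable and that $b$ is wild. So chains occur only at wild points, and we assume from now on that $b$ is wild.

*Step 2. Comparison with the Newton polygon.* Use the notation of 1.3 for the generic fibre at $\xi$. Put
$$P(r)=\{\sigma\in P: r+\nu(\omega_\sigma)>0\},\qquad \varphi(r)=r+\sum_{\sigma\ne1}\max\big(0,\,r+\nu(\omega_\sigma)\big).$$
Thus $\varphi$ has slope $|P(r)|$ away from its break points.

Let $a$ be a coordinate of the residue disc, centred at $\xi$, and write $1/u=\gamma a+\cdots$. Parametrize the path by length, so that $r=\nu(\gamma a)$ on the infinite edge. Comparing leading terms gives, on that edge,
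$$m_\sigma=r+\nu(\omega_\sigma)\quad(1\neq\sigma\in P(r)),\qquad \nu(z_b)=n\varphi(r).\tag{2}$$
The function $\nu(z_b)$ vanishes at $Z_0$. Its slope on any edge of the path is the order of the stabilizer of that edge.

Walk backwards from $\xi$ to the first component $Z_*$ that is horizontal or separable. We claim that on each edge traversed, (2) holds and the stabilizer has the form $P(r)\rtimes\mu_n$.

Suppose that this is known on the exit edge of an inseparable vertical component $Z$, situated at $r_Z$, and let $P_+\rtimes\mu_n$ be the stabilizer of that edge. By 5.4 this group is $G_Z$, and $Q_Z=P(r_Z)$. The quotient $G_Z/Q_Z$ acts on $Z=\mathbf P^1$ by affine maps, with the exit at infinity.

If $n>1$, the finite fixed point of $\mu_n$ is special, by 1.1. Hence the backward edge has stabilizer $Q_Z\rtimes\mu_n$, up to the choice of complement. On that edge, $m_\sigma$ is non-negative of slope $1$ for each $1\neq\sigma\in Q_Z$. So $P(r)=Q_Z$ in its interior, and the claim follows.

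The component $Z$ has $1+[P_+:Q_Z]$ special points, so $P_+\ne Q_Z$ by stability. Therefore the components passed correspond exactly to the break points of $\varphi$ beyond the position $r_*$ of $Z_*$.

*Step 3. Conclusion.* Put $\rho=\min_{\sigma\ne1}(-\nu(\omega_\sigma))$. The forward edge of $Z_*$ is wild, so $r_*\ge\rho$. Equality holds exactly when $Z_*$ is separable. Since $\varphi$ is strictly increasing and $\varphi(\rho)=\rho$, formula (2) leaves three cases:

1. $Z_*=Z_0$ is inseparable, and $\rho<0$;
2. $Z_*=Z_0$ is separable, and $\rho=0$;
3. $Z_*=Z_1$ is separable, and $\rho>0$.

In cases 2 and 3, $h$ is the number of negative values taken by the $\nu(\omega_\sigma)$.

For $b\ne y$ the roots are constants, so we are in case 2 with $h=0$. Non-trivial horizontal inertia therefore gives case 1 at $y$, and then $L$ is not integral. Trivial horizontal inertia gives case 2 or 3 at $y$, and then $L$ is integral. Case 3 occurs exactly when $L$ reduces to $u$. Finally, inseparable components are rational by 5.3. $\square$

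**5.7 Example.** For the deformation 2.3 with $W$ a line and $d\ge2$, one has $L(u)=L_1(u-\epsilon^{q-1}u^q)$. Suppose that a limit at $t=0$ is ordinary. Then, for any $G$, the horizontal inertia is trivial and the chain has length one. Each vertical component is rational, with $q$ nodes and inertia of order $q^{d-1}$.

## 6. Two counterexamples

The second example uses a drop of the $p$-rank to force inseparable reduction. This idea is familiar from the work of Raynaud and Tamagawa; see [Ta].

**6.1 Construction.** Let $Y=\mathbf P^1_v$, $y=\infty$, $n=1$ and $d\ge2$. Choose an odd prime $\ell$ dividing $p^2+1$. For an $\mathbf F_p$-space $\Lambda$ of dimension $d$, let $X'_\Lambda$ be the maximal abelian cover of $C_\Lambda$ of exponent $\ell$ that is étale outside the points above $v=0,1$.

Choose $\Lambda\subset k$ so that the $p$-rank of $X'=X'_\Lambda$ is as large as possible. By specialization, no larger value occurs over an extension of $k$. Let $X''$ be the maximal étale abelian cover of $X'$ of exponent $p$.

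Both curves have genus at least two and are Galois over $Y$. They are tame over $0$ and $1$, and have the local extension of $C_\Lambda$ over $\infty$. So they satisfy the hypotheses of [CK, Satz A].

**6.2 Their degenerations.** Consider a degeneration at $y$ of either cover, and *assume that the horizontal inertia is trivial*.

The $(\mathbf Z/p)^d$-quotient of the generic fibre is rational and étale over $\mathbf A^1$. So it is $C_\Lambda$ for some $\Lambda\subset K$. The generic inertia at $\infty$ is a $p$-group, so a comparison of degrees gives $X'_K=X'_\Lambda$. For the second cover, the maximality of the $p$-rank shows that $X''_K$ is the maximal étale abelian cover of $X'_K$ of exponent $p$.

We have $\Lambda\subset R$, since $w^p-w=\lambda v$ has inseparable reduction when $\nu(\lambda)<0$. Let $d'$ be the dimension of the reduction $\bar\Lambda\subset k$.

Suppose that $d'=d$. Then the pointed curve $C_\Lambda$ has good reduction, and so does its $\ell$-cover $X'_K$. By purity of the branch locus, so does $X''_K$. The limit would be smooth. Hence $d'<d$.

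The equations of $C_\Lambda$ define a finite étale cover of $\mathbf A^1_R$. Its closed fibre consists of $p^{d-d'}$ copies of the affine part of $C_{\bar\Lambda}$, which is an affine line. They correspond to disjoint closed discs $\Delta_i$ in $C_\Lambda=\mathbf P^1_u$. The horizontal components are those lying above the Gauss valuations of the $\Delta_i$.

Choose $a_i,b_i\in\Delta_i$ above $v=0$ and $v=1$ respectively. The curve
$$D:\quad f^\ell=\frac{(u-a_1)(u-b_1)}{(u-a_2)(u-b_2)}$$
is a quotient of $X'_K$ of genus $\ell-1$. Its stable reduction consists of two copies of $f^\ell=u(u-1)$, lying above $\Delta_1$ and $\Delta_2$. They meet at their unique points at infinity.

**6.3 Proof of Theorem D(i).** Suppose that $d'>0$. A horizontal component of $X'$ above $\Delta_1$ dominates the corresponding component of $D$, which is totally ramified over the point at infinity of $C_{\bar\Lambda}$. A point stabilizer above $y$ therefore has order divisible by $p$ and a normal subgroup of order $\ell$. This is impossible for a restrained action, in which $\mu_n$ acts faithfully on $P\ne1$.

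Suppose that $d'=0$. Then there are at least three discs. The curve
$$f^\ell=(u-a_1)(u-a_2)(u-a_3)^{-2}$$
is a quotient of $X'_K$ of positive genus. It has good reduction over the smooth model of $\mathbf P^1_u$ that separates $a_1,a_2,a_3$. In the model defined by any $\Delta_i$, at least two of these points specialize to infinity, so it is a different model. Hence the limit has a vertical component of positive genus. $\square$

**6.4 Proof of Theorem D(ii).** The curve $f^\ell=u(u-1)$ is a quotient of the Fermat curve of degree $p^2+1$, which is Hermitian and hence supersingular. So the stable reduction of $D$ has $p$-rank zero.

On the other hand, the cross-ratio of $a_1,b_1,a_2,b_2$ degenerates at $\nu$, so it is transcendental over $k$. Thus $D$ is the generic member of its one-parameter family. Letting $a_1$ and $a_2$ collide in that family gives two rational curves meeting in $\ell$ points. Hence $D$ is ordinary, and it has a geometrically connected étale $\mathbf Z/p$-cover $\tilde D$.

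By 6.2, $X''_K$ dominates $\tilde D$. As the horizontal inertia is trivial, $\tilde D\to D$ is étale at the generic points of both components of the stable reduction. By purity it is étale over the stable model, except possibly at the node.

The complete local ring at the node has the form
$$k[[a,a',\varpi]]/(aa'-\varpi^m).$$
It embeds in $k[[\alpha,\beta]]$ by $a=\alpha^m$, $a'=\beta^m$, $\varpi=\alpha\beta$. By purity our torsor splits over the fraction field of $k[[\alpha,\beta]]$. This field extension is generated by an $m$-th root of $a$, so its separable degree is prime to $p$. Hence the torsor is already split over the fraction field of the complete local ring at the node.

So $\tilde D$ extends to an étale $\mathbf Z/p$-cover of the stable model. This cover is trivial on the closed fibre, which has $p$-rank zero, and is therefore trivial. This contradicts the choice of $\tilde D$. The assumption of 6.2 thus fails for every degeneration of $X''$. $\square$
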